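# Available and profitable information with transaction costs

Claude

*Autonomous unpublished manuscript*

## Abstract

A patient speculator observes a price only when it has moved by a fixed amount $\Delta$. Baviera, Pasquini, Serva, Vergni and Vulpiani showed that, for markovian moves and in the absence of costs, the optimal growth rate $\lambda$ of the capital equals the *available* information $I=\ln 2-h$, where $h$ is the entropy rate of the moves. We determine what replaces this identity when there is a bid–ask spread.

First we solve the markovian model exactly for every spread. Then we drop the markovian hypothesis. We find two explicit functions such that $\Phi_-(I)\le\lambda\le\Phi_+(I)$ for every process and every horizon, and we show that each pair $(I,\lambda)$ between them occurs in a stationary market. This is therefore the complete relation between the two quantities. The lower curve gives the best possible entropy test of efficiency. The upper curve gives the part of the information that is lost to costs in every market, whatever the strategy.

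In continuous time the upper curve has an elementary parametric form. It holds for any number of currencies with arbitrary drifts and correlations, and it is again attained.

## 1 Introduction

A market is weakly efficient, in the sense of Fama [2], when past prices cannot be turned into profit. Predictability is easier to measure than profitability, so one wants to know what the first implies about the second.

Baviera, Pasquini, Serva, Vergni and Vulpiani [1] recorded the signs of the successive fluctuations of size $\Delta$ of the Deutschemark/US dollar rate, and found an entropy rate well below $\ln2$. For a symmetric Markov chain without costs they showed, following Kelly [3], that the deficit equals the optimal growth rate. The deficit they measured is largest where $\Delta$ is comparable with the transaction costs. Their identity does not apply there, and their discussion of that range is qualitative.

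Without costs the theory is known for general ergodic markets [4], and pathwise versions exist for level-crossing strategies [5]. With costs, exact growth rates are known for Brownian log-prices [6, 7] and for binomial models with independent steps [8]. The closest works to ours are those of Baviera [9] and of Iyengar and Cover [10]. The former writes the growth rate of barrier strategies as a Kullback entropy and optimizes it for a Wiener process. The latter treat horse races with costs, where each race wipes out all holdings but one. For Markov factor models optimal strategies are known to exist [11]. For general models there are small-cost expansions [12] and upper bounds on the loss due to costs [13]. Guasoni and Mayerhofer [14] show that costs limit the return from leverage in a model with constant drift.

These results start from a given price model. Here we fix only the available information and the spread, and we find exactly which growth rates are possible over all models. To our knowledge neither this region nor the sharp upper bound has been obtained before. We use two classical tools: shadow prices [15, 16], and the duality between entropy and principal eigenvalues, with the associated Doob transform [17]. The main new step is the exact solution of the eigenvalue problem that arises here, which is to maximize a convex power of the capital in a fair market with costs.

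In section **2** we introduce the costs and solve the markovian case. In section **3** we determine the region, extend the upper bound to many currencies, and discuss tests of efficiency. Section **4** contains the conclusions. Two calculations are given in the Appendix.

## 2 Transaction costs

Let $c_t=\pm1$ be the sign of the $t$-th fluctuation. As in [1], we neglect interest and overshoots of the threshold, and we work to first order in $\Delta$. In units of $\Delta$ the price is $X_t=c_1+\dots+c_t$. The bid is $X_t-L/2$ and the ask is $X_t+L/2$, where

$$L=\frac{2\gamma}{\Delta}>0 \tag{1}$$

and $\gamma$ is half the logarithmic spread. Our results are exact for this model. Part B of the Appendix transfers them to exponential prices, with explicit second order errors.

A portfolio with cash $x$ and $y$ units of currency has a value at the bid and a value at the ask,

$$B=x+y\,(X-L/2),\qquad A=x+y\,(X+L/2). \tag{2}$$

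We describe it by $v=(B,A)$, so that $y=(A-B)/L$. The capital is the liquidation value $W=\min(B,A)$.

A purchase lowers $B$ and leaves $A$ unchanged, and a sale does the opposite. Thus *to trade is to lower the coordinates of $v$*. A price move $c$ acts as

$$M_cv=(B+cy,\;A+cy). \tag{3}$$

Let $\mathcal F_t$ be what the speculator knows at time $t$. It includes $c_1,\dots,c_t$. A strategy starts from $v_0=(1,1)$, chooses an $\mathcal F_t$-measurable $v_t'\le v_t$, and obtains $v_{t+1}=M_{c_{t+1}}v_t'$. Borrowing and short sales are allowed. As in Kelly's game, the speculator must be solvent after either move: $M_{\pm}v_t'\ge0$.

A long position can be written $v=y\,(z,z+L)$, where $z$ is the fall in price that would exhaust the capital. A move $c$ sends $z$ to $z+c$, and solvency means $z\ge1$. Short positions are obtained by exchanging $B$ with $A$ and up with down.

Put $\pi_t=P(c_{t+1}=1\mid\mathcal F_t)$ and $D(\pi\|q)=\pi\ln\frac\pi q+(1-\pi)\ln\frac{1-\pi}{1-q}$. The *available* and the *profitable* information over $n$ steps are

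$$I_n=\frac1n\sum_{t=0}^{n-1}E\,D(\pi_t\|\tfrac12),\qquad \lambda_n=\frac1n\,\sup E\ln W_n , \tag{4}$$

where the supremum is over all strategies.

For stationary signs, and a speculator who knows only past signs, $I_n$ tends to $I=\ln2-h$. In this case $n\lambda_n$ is superadditive, because one can liquidate and start again, so $\lambda_n$ has a limit $\lambda$. We call the market efficient at resolution $\Delta$ if $\lambda=0$.

We shall often use the following remark. *Revealing at time $0$ a variable with finitely many values changes neither $I$ nor $\lambda$.* If there are $K$ values, the block entropies change by at most $\ln K$. An uninformed speculator can run the $K$ informed strategies with capital $1/K$ each, and so loses at most $\ln K$ in $\ln W_n$. In particular, $I$ and $\lambda$ are affine under finite mixtures of stationary processes.

### 2.1 Shadow prices

We recall a standard bound [9, 15, 16]. By Jensen's inequality, for $\alpha,\beta\ge0$,

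$$\pi\ln\alpha+(1-\pi)\ln\beta\le D(\pi\|q)+\ln\big(q\alpha+(1-q)\beta\big). \tag{5}$$

Let $s_t$ be an adapted price between bid and ask, with $s_{t+1}$ determined by $\mathcal F_t$ and $c_{t+1}$. Suppose that $s_t$ is a martingale under a law $Q$ whose probabilities of a rise are $q_t$.

The value $V=x+ys$ lies between $B$ and $A$, and no trade increases it. Its $Q$-average is unchanged by a price move. Applying (5) at each step gives

$$n\lambda_n\le\sum_{t=0}^{n-1}E\,D(\pi_t\|q_t). \tag{6}$$

A strategy attains (6) up to a constant, and hence has the optimal rate, if it has three properties:

- it trades only at the price $s_t$;
- each move multiplies $V$ by the ratio of the conditional probabilities of that move under $P$ and $Q$;
- $W_{t+1}/V_t$ is bounded below by a positive constant.

### 2.2 The markovian case

Let $P(c_{t+1}=c_t\mid\mathcal F_t)=p\in(0,1)$, as in [1], so that $I=D(p\|\frac12)$. We may assume that $c_0$ is known. We show that *$\lambda>0$ if and only if*

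$$L<L_c\equiv\frac{|2p-1|}{1-p}, \tag{7}$$

and we compute $\lambda$ in this range.

The process $s_t=X_t+c_t\frac{2p-1}{2(1-p)}$ is a $P$-martingale. If $L\ge L_c$ it lies between bid and ask, and (6) gives $\lambda=0$. From now on $L<L_c$.

In the *persistent* case $p>1/2$ the result is

$$\lambda=D(p\|q),\qquad q=\frac{1+L}{2+L}. \tag{8}$$

Note that (7) is equivalent to $p>q$. Take $s_t=X_t+c_tL/2$. Its increment is $c_t$ if the move is repeated and $-(1+L)c_t$ otherwise. It is therefore a martingale when repetitions have probability $q$.

Hold $y_t=c_t(p/q-1)V_t$. Then $V$ is multiplied by $p/q>1$ at a repetition and by $(1-p)/(1-q)$ at a reversal. It follows that $y$ increases after every rise and decreases after every fall, so all trades take place at $s_t$. Finally $W_{t+1}\ge V_t(1-p)/(1-q)$. The three properties hold, and (8) is proved.

The *anti-persistent* case $p<1/2$ is the one observed in [1]. Put $z_*=1/(1-2p)>1$ and define

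$$U(z)=\begin{cases}\ln z+\dfrac{I}{1-p}, & 0<z\le z_*,\\[2mm] (1-p)\ln(z+1)+p\,U(z-1), & z>z_*.\end{cases} \tag{9}$$

For each $z$ this is a finite sum of logarithms. The result is

$$\lambda=(1-p)\,\max_{z>0}\,\big[\,U(z)-\ln(z+L)\,\big]. \tag{10}$$

Since $z_*+1=2(1-p)z_*$ and $z_*-1=2pz_*$, the two lines of (9) agree at $z_*$, and so do their derivatives. Thus $U$ is $C^1$, and $w=1/U'$ satisfies

$$\frac1{w(z)}=\frac{1-p}{z+1}+\frac{p}{w(z-1)},\qquad z\ge z_*. \tag{11}$$

The function $\delta(z)=w(z)-z$ vanishes for $z\le z_*$. If $w'(z-1)\ge1$, differentiating (11) gives

$$\frac{w'(z)}{w(z)^2}\ge\frac{1-p}{(z+1)^2}+\frac p{w(z-1)^2}\ge\frac1{w(z)^2}.$$

By induction $w'\ge1$ outside a discrete set, so $\delta$ is nondecreasing.

The harmonic mean in (11) is at most the arithmetic mean. This gives $\delta(z)\le1-2p+p\,\delta(z-1)$, and hence $\delta\le L_c$. The two means then differ by $O(1/z)$, so $\delta(z)\to L_c$ as $z\to\infty$. There is therefore a $\zeta>z_*$ with $\delta(\zeta)=L$. It attains the maximum in (10), because the derivative of the bracket is $1/(z+\delta(z))-1/(z+L)$.

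The optimal rule during a run of falls is as follows; during a run of rises one uses its mirror image.

- At the first fall, buy until the position is long with $z=\zeta$.
- At later falls do nothing, unless $z$ drops below $z_*$. In that case sell until $z=z_*$.

During the run let $s$ be the bid plus $\delta(z)$. It equals the ask at the purchase and the bid at the sales, and $V=y\,w(z)$. The next value of $V$ is $y(z+1)$ with probability $1-p$, and $y\,w(z-1)$ with probability $p$.

By (11), the weights $P(c\mid\mathcal F_t)\,V_t/V_{t+1}$ sum to one. They define a law $Q$ under which $V$, and hence $s$, is a martingale. Since $z_*\le z\le\zeta$ after trading, the ratio $W_{t+1}/V_t$ is bounded below. So the rule is optimal. Its rate is positive, because $Q\ne P$ in each of the finitely many states.

To compute the rate, consider $\ln|y|+U(z)$ after trading. A sale that restores $z=z_*$ leaves this quantity unchanged, since it preserves $yz$. After a reversal it becomes $\ln|y|+\ln(z+1)+U(\zeta)-\ln(\zeta+L)$. By (9), its mean increment is the right side of (10). It differs from $\ln V$ by a bounded amount, and (10) follows.

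## 3 Available and profitable information

The chains with parameters $p$ and $1-p$ have the same available information but different critical costs. With costs, then, $\lambda$ is no longer a function of $I$, and we must look for the set of possible pairs. It is bounded by two curves.

Write $I\in[0,\ln2]$ as $I=D(\pi\|\frac12)$ with $\pi\ge\frac12$. The lower curve is

$$\Phi_-(I)=\begin{cases}D\big(\pi\,\big\|\,\tfrac{1+L}2\big), & \pi>\frac{1+L}2,\\ 0, & \text{otherwise.}\end{cases} \tag{12}$$

For $r>1$ let $k(r)$ be the smallest $k>0$ such that

$$\frac{\sinh\big(k(j+1)\big)}{\sinh (kj)}\ge\Big(\frac{j+1+L}{j+L}\Big)^{r}\qquad\text{for all } j=1,2,\dots \tag{13}$$

The upper curve is

$$\Phi_+(I)=\inf_{r>1}\frac{I+\ln\cosh k(r)}{r}. \tag{14}$$

Our main result is the following. *For every $L>0$, every law of the signs, every filtration and every horizon $n$,*

$$\Phi_-(I_n)\le\lambda_n\le\Phi_+(I_n). \tag{15}$$

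*Conversely, every pair $(I,\lambda)$ with $0\le I\le\ln2$ and $\Phi_-(I)\le\lambda\le\Phi_+(I)$ is the available and profitable information of a stationary sequence of signs.*

We treat the lower curve in subsection **3.1** and the upper curve in subsections **3.2** and **3.3**. Once both are attained, mixtures give all the points between them.

### 3.1 A simple approach: one-step trades

Suppose that the speculator returns to cash after each move. Put $q=(1+L)/2$. If $\pi_t>q$, choose $y>0$ so that the two possible capitals are

$$W+(1-L)y=W\frac{\pi_t}{q},\qquad W-(1+L)y=W\frac{1-\pi_t}{1-q}.$$

Act symmetrically if $1-\pi_t>q$, and stay in cash otherwise. This is Kelly's bet at unfair odds. The conditional mean gain of $\ln W$ is $\Phi_-(D(\pi_t\|\frac12))$.

Where $\Phi_-$ is positive, its slope is $1-\ln\frac q{1-q}\big/\ln\frac\pi{1-\pi}$. This is positive and increases with $\pi$, so $\Phi_-$ is convex. Jensen's inequality gives the lower bound in (15).

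To attain it, take independent signs whose favoured direction alternates and has probability $\pi$. A random initial phase makes the process stationary, and $I=D(\pi\|\frac12)$.

Let $L'=\min(L,2\pi-1)$, and let $s_t$ be $X_t$ shifted by $L'/2$ in the direction favoured at the next move. This is a martingale when the favoured move has probability $(1+L')/2$. By (6),

$$\lambda\le D\big(\pi\,\big\|\,\tfrac{1+L'}2\big)=\Phi_-(I).$$

### 3.2 A bound for all strategies

We first check that $k(r)$ exists. Put $a_j=(j+L)^r$. As $k$ grows from $0$, the left side of (13) increases strictly from $1+1/j$ to infinity, because $x\coth x$ is increasing. It is also at least $e^k$.

Let $k_j(r)\ge0$ be the smallest solution of the $j$-th inequality, with the left side read as $1+1/j$ at $k=0$. It is continuous in $r$, and

$$k_j(r)\le\ln(a_{j+1}/a_j)\le r/j .$$

For large $j$ it is positive, since $a_{j+1}/a_j=1+r/j+O(j^{-2})$. Hence $k(r)=\max_jk_j(r)$ exists and is positive and continuous. We call $m$ *active* if $k_m(r)=k(r)$. For such an index (13) is an equality, and $m\le r/k(r)$.

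In part A of the Appendix we construct a function $N(v)\ge0$ on the nonnegative quadrant. It is homogeneous of degree one and nondecreasing in both coordinates, with $N(1,1)=1$, and

$$\tfrac12N(M_+v)^r+\tfrac12N(M_-v)^r\le\cosh k(r)\;N(v)^r\qquad\text{whenever }M_\pm v\ge0. \tag{16}$$

Monotonicity implies that no trade increases $N$, and that $N(v)\ge W$. In particular, under fair coin tossing every strategy has $E\,W_n^r\le(\cosh k(r))^n$.

For an arbitrary law we apply (5) with $q=1/2$ to the two values $N(M_\pm v_t')^r$. With (16) this gives

$$r\,E\big[\ln N(v_{t+1})\mid\mathcal F_t\big]\le r\ln N(v_t)+D(\pi_t\|\tfrac12)+\ln\cosh k(r).$$

Summing over $t$, we obtain

$$r\lambda_n\le I_n+\ln\cosh k(r) \tag{17}$$

for every $r>1$. This is the upper bound in (15).

### 3.3 The most profitable markets

Fix $r$ and an active $m$, and put $k=k(r)$ and $f_j=\sinh(kj)$. Define a chain on $\{1,\dots,m\}$ by

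$$P(c_{t+1}=\pm1\mid z_t=j)=\frac{f_{j\pm1}}{2f_j\cosh k},\qquad z_{t+1}=\min(z_t+c_{t+1},\,m). \tag{18}$$

The probabilities sum to one because $f_{j+1}+f_{j-1}=2f_j\cosh k$. The chain never reaches $0$ because $f_0=0$. By detailed balance its stationary law is proportional to $f_j^2$. We start it from this law and reveal $z_0$.

The speculator holds the long position $y_t(z_t,z_t+L)$. After the initial purchase, a trade is needed only when the price rises from the state $m$. This trade is a purchase, so it preserves $A$ and multiplies $y$ by $(m+1+L)/(m+L)$. Since $m$ is active, it multiplies $y^r$ by $f_{m+1}/f_m$. Hence at every step

$$\frac{y_{t+1}^r\,f_{z_{t+1}}}{y_t^r\,f_{z_t}}=\frac{f_{z_t+c_{t+1}}}{f_{z_t}}=2\,P(c_{t+1}\mid z_t)\cosh k .$$

Take logarithms and expectations, and use $W_t\ge y_t$. This gives $r\lambda\ge I+\ln\cosh k$. So (17) is an equality in the limit, and this market lies on the upper curve.

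After the first visit to $m$, the number $m-z_t$ is the drawdown of the price from its last high. The extremal market thus has bounded drawdowns. The optimal rule buys at each new high and never sells.

It remains to reach every value of $I$. Let $I(r,m)$ be the information of (18). For fixed $m$ it is a continuous function of $k(r)$.

For large $r$ the index $m=1$ is active. Indeed $k_1\ge\ln(a_2/a_1)-\ln2$, whereas $k_j\le\ln(a_3/a_2)$ for $j\ge2$. The price then always rises, and $I(r,1)=\ln2$.

As $r\to1$ the active indices tend to infinity, because they satisfy $1+\frac1m<(1+\frac1{m+L})^r$. Hence $k\le r/m\to0$. In state $j$ we have $2\pi-1=\tanh k\,\coth(kj)$. Since $D(\pi\|\frac12)\le(2\pi-1)^2$,

$$I(r,m)\le\tanh^2k\;\frac{\sum_{j=1}^m\cosh^2(kj)}{\sum_{j=1}^m\sinh^2(kj)}\le k^2+\frac3{m^2}\longrightarrow0 .$$

Now fix $I\in(0,\ln2]$. Consider the set of $r$ for which some active $m$ has $I(r,m)\le I$, and the set for which some active $m$ has $I(r,m)\ge I$. Both are nonempty, and together they cover $(1,\infty)$. Both are closed in $(1,\infty)$, because active indices are locally bounded.

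The two sets therefore share a point $r$. A mixture of the two corresponding markets has information $I$ and gives equality in (17), so it has $\lambda=\Phi_+(I)$. The case $I=0$ is fair coin tossing, with $\lambda=\Phi_+(0)=0$. This completes the proof of the main result.

### 3.4 Many currencies in continuous time

The upper bound has a counterpart for a speculator who trades continuously in $d$ currencies. Let the vector of mid prices satisfy

$$dS_t=\sigma_t\,(\theta_t\,dt+dZ_t),$$

where $Z$ is a multidimensional Brownian motion and $\sigma,\theta$ are progressively measurable. Currency $i$ has a constant absolute spread $\varepsilon_i>0$. We assume that the $i$-th row of $\sigma_t$ has norm at most $\nu\varepsilon_i$, and that

$$I_T=\frac1{2T}\,E\int_0^T|\theta_t|^2dt<\infty .$$

This is the analogue of (4). When $\theta$ is chosen in the row space of $\sigma$, it is the optimal growth rate without costs.

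A strategy is an adapted right-continuous process $y$ of finite variation. It starts from one unit of cash, and the cash account satisfies $dx=-S\cdot dy-\frac12\sum_i\varepsilon_i|dy_i|$. With $\phi=\sum_i\varepsilon_i|y_i|$, the capital $W=x+y\cdot S-\phi/2$ must remain nonnegative.

Define a function $G$ parametrically, for $u\ge0$, by

$$J=\tfrac12\big(\sinh^2u\,\cosh^2u-u^2\big),\qquad G(J)=\sinh^2u-u\tanh u . \tag{19}$$

*For every $d$, every horizon $T$ and every strategy,*

$$\frac1T\,E\ln W_T\le\nu^2\,G(I_T/\nu^2). \tag{20}$$

*For every value of the information, equality holds as $T\to\infty$ in a one-currency market with stationary increments.*

Fix $u>0$ and put

$$r=\cosh^2u,\qquad\kappa=\sinh u\cosh u-u,\qquad\bar z=u/\kappa .$$

The derivative of $(\xi+\kappa)\coth\xi$ has the sign of $\sinh\xi\cosh\xi-\xi-\kappa$. The minimum over $\xi>0$ is therefore at $\xi=u$, where the value is $r$. Thus

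$$\kappa\coth(\kappa z)\ge\frac r{z+1}\qquad(z>0), \tag{21}$$

with equality at $\bar z$.

Let $f(z)=(z+1)^r$ for $z\ge\bar z$. For $z\le\bar z$, let $f$ be the multiple of $\sinh(\kappa z)$ that makes $f$ continuous. Equality in (21) and the identity $r(r-1)=\kappa^2(\bar z+1)^2$ show that $f$ is $C^2$, with $f''\le\kappa^2f$. Moreover $\chi=f'/f$ satisfies

$$\frac r{z+1}\le\chi(z)\le\frac rz .$$

The second inequality holds because $\xi\coth\xi\le u\coth u\le r$ for $\xi\le u$.

Put $A=W+\phi$ and $z=W/\phi$, and define

$$F(W,A)=\phi^rf(z)=A^r\frac{f(z)}{(z+1)^r}=W^r\frac{f(z)}{z^r}.$$

This function equals $A^r$ near $\phi=0$, so it is $C^2$ on $0<W\le A$. By the bounds on $\chi$ it is nondecreasing in both variables. Hence $F\ge W^r$, and $F(1,1)=1$.

Since $|d\phi|\le\sum_i\varepsilon_i|dy_i|$, each of $W$ and $A$ equals $1+\int y\cdot dS$ minus a nondecreasing process. So trades, including jumps, can only lower $F$.

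Let $\eta=\sigma^{\top}y/\phi$, with $\eta=0$ when $y=0$. The triangle inequality gives $|\eta|\le\nu$ for any number of currencies and any correlations. We may assume that $W$ is bounded below by a positive constant, by keeping an arbitrarily small part of the initial capital in cash. Itô's formula then gives

$$d\ln F\le\chi\,\eta\cdot(\theta\,dt+dZ)+\tfrac12(\kappa^2-\chi^2)|\eta|^2dt\le\tfrac12\big(|\theta|^2+\kappa^2\nu^2\big)dt+\chi\,\eta\cdot dZ .$$

Localization and Fatou's lemma yield $r\,E\ln W_T\le T(I_T+\nu^2\kappa^2/2)$.

The derivative in $u$ of $(J+\kappa^2/2)/r$ has the sign of $\frac12(\sinh^2u\cosh^2u-u^2)-J$. The minimum is therefore at the value of $u$ given by (19), and it equals $\kappa\tanh u=G(J)$. For $J=0$ we let $u\to0$. This proves (20).

For equality take $d=1$ and, by scaling, $\varepsilon_1=\nu=\sigma=1$. Let $z_t$ be the stationary diffusion

$$dz=\kappa\coth(\kappa z)\,dt+dZ-d\ell$$

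on $(0,\bar z]$, where $\ell$ is the reflection term at $\bar z$. It does not reach $0$, since its drift is at least $1/z$. Its density is proportional to $\sinh^2(\kappa z)$.

Take $S=z+\ell$, so that $\theta=\kappa\coth(\kappa z)$. Integration against the density gives $\frac12E\theta^2=J$ and $E\theta=\sinh^2u$. Hold $y_t=e^{\ell_t/(1+\bar z)}/(1+z_0)$. Then $y$ only increases and $d[y(z+1)]=y\,dS$, so $A=y(z+1)$ and $W=yz$. By stationarity $E\ell_T=T\,E\theta$. The growth rate is therefore $\sinh^2u/(1+\bar z)=G(J)$, as claimed.

### 3.5 Tests of efficiency

We return to the patient speculator. Integrating (21) from $j/L$ to $(j+1)/L$ shows that $k=\kappa/L$ satisfies (13). Hence $\ln\cosh k(r)\le\kappa^2/(2L^2)$. Expanding (19) gives $J=\frac23u^4+O(u^6)$ and $J-G=\frac49u^6+O(u^8)$. Therefore

$$\Phi_+(I)\le\frac{G(L^2I)}{L^2}=I\Big(1-\sqrt{\tfrac23\,L^2I}+O(L^2I)\Big), \tag{22}$$

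where the expansion is for small $L^2I$. The function $G$ is concave, being an infimum of affine functions, so $G(J)<J$ for all $J>0$. The identity $\lambda=I$ thus fails in *every* market with positive information and positive costs.

The lower curve gives a test. *If $\Delta>2\gamma$ and*

$$I>D\Big(\frac12+\frac\gamma\Delta\,\Big\|\,\frac12\Big), \tag{23}$$

*then the market is inefficient.* For large $\Delta$ the threshold is about $2(\gamma/\Delta)^2$. No test based on $I$ alone can do better, because every value up to the threshold occurs in an efficient market. For $\Delta\le2\gamma$, every value of $I$ occurs in an efficient market.

These formulas can be evaluated on published numbers. The leverage $2830$ reported in [1] at $\Delta=2\cdot10^{-4}$ corresponds to $p\simeq0.217$ and $I\simeq0.170$. By (7), the markovian market is efficient exactly when $\gamma$ is at least about $7.2\cdot10^{-5}$. The typical quoted cost for the same data is $\gamma=2.4\cdot10^{-4}$ [18], more than three times this threshold.

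At that cost $L=2.4$. Without any markovian hypothesis, the choice $u=1$ in the bound $\lambda\le(I+\kappa^2/2L^2)/r$ gives $\lambda<0.096$. More than two fifths of such information is lost in any model.

## 4 Conclusions

We have determined the relation between available and profitable information in the presence of a bid–ask spread.

In section **2** we solved the markovian model of [1] for all costs. It is efficient exactly when $L\ge|2p-1|/(1-p)$. Below this threshold the optimal rule and its growth rate are explicit.

In section **3** we showed that, for general processes, the line $\lambda=I$ is replaced by the region $\Phi_-(I)\le\lambda\le\Phi_+(I)$, and that no smaller region is valid. The least profitable markets have an alternating bias, which forces a round trip at every step. The most profitable ones are trends with bounded drawdown. Both families are ergodic, and the remaining points of the region are obtained from their mixtures.

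The discrete results concern a speculator who trades one currency at the crossing times. For continuous prices we obtained a sharp upper bound that allows trading at all times and does not depend on the number of currencies. We have not treated several currencies with jumps.

## Appendix

### A. The function $N$

Fix $r>1$ and an active index $m$. Put $k=k(r)$, $f_j=\sinh(kj)$ and $a_j=(j+L)^r$, and define

$$b_j=a_m\,f_j/f_m\quad(0\le j\le m+1),\qquad b_j=a_j\quad(j\ge m).$$

The two definitions agree at $m$ and $m+1$, because $m$ is active.

Let $g$ be the piecewise linear function on $[0,\infty)$ with $g(j)=b_j^{1/r}$. Then $g(z)=z+L$ for $z\ge m$. For a long position $v=y(z,z+L)$ set $N(v)=y\,g(z)$. Complete the definition by $N(B,A)=N(A,B)$ and $N(A,A)=A$. The function $N$ is homogeneous and continuous, and it equals $\max(B,A)$ near the diagonal.

We shall use the function $\omega(s)=(1+1/s)^r+(1-1/s)^r$. It is decreasing for $s\ge1$, by convexity of the $r$-th power.

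*Monotonicity.* By (13), $b_j/a_j$ is nondecreasing. We claim that $b_j/j^r$ is nonincreasing for $j\ge1$. This is clear for $j\ge m$. For $0\le j\le m$ put

$$d_j=f_{j+1}\,j^r-f_j\,(j+1)^r .$$

Then $d_0=0$. Also $d_m<0$, since $f_{m+1}/f_m=a_{m+1}/a_m<(1+1/m)^r$. Moreover

$$d_j-d_{j-1}=f_j\,j^r\,\big(2\cosh k-\omega(j)\big),$$

and this changes sign at most once, from negative to positive. Hence $d_j\le\max(d_0,d_m)=0$, which proves the claim.

A ratio of affine functions is monotone on each interval between integers. So $g(z)/(z+L)$ is nondecreasing and $g(z)/z$ is nonincreasing for all $z>0$. For $0<B<A$ we have

$$z=\frac{LB}{A-B},\qquad N=A\,\frac{g(z)}{z+L}=B\,\frac{g(z)}z .$$

Since $z$ increases with $B$ and decreases with $A$, the function $N$ is nondecreasing in both. Symmetry and continuity extend this to the whole quadrant.

*Inequality (16).* We first show that

$$b_{j+1}+b_{j-1}\le2b_j\cosh k\qquad(j\ge1). \tag{A.1}$$

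For $j\le m$ this is an equality. For $j=m+1$, inequality (13) gives

$$b_{m+2}=a_{m+2}\le a_{m+1}\,f_{m+2}/f_{m+1}=a_m\,f_{m+2}/f_m ,$$

and (A.1) follows from the recurrence for $f$. For $j\ge m+1$, (A.1) reads $\omega(j+L)\le2\cosh k$. It holds at $m+1$, and so it holds for all larger $j$.

Thus the inequality

$$\big[\tfrac12g(z+1)^r+\tfrac12g(z-1)^r\big]^{1/r}\le(\cosh k)^{1/r}\,g(z)$$

holds at every integer $z\ge1$. Between consecutive integers the right side is affine. The left side is a norm of an affine vector, and is therefore convex. So the inequality holds for all real $z\ge1$.

This is (16) for solvent long positions. Short positions follow by symmetry, and for $y=0$ the inequality is $1\le\cosh k$.

### B. Exponential prices

Let the mid price be $S_t=e^{\Delta X_t}$, with bid $S^b=Se^{-\gamma}$ and ask $S^a=Se^{\gamma}$. Use the coordinates

$$B=\frac{x+yS^b}{\sqrt{S^b}},\qquad A=\frac{x+yS^a}{\sqrt{S^a}} .$$

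To trade is again to lower the coordinates, and solvency is again their nonnegativity.

These are the values of $xe^{-\xi}+ye^{\xi}$ at $\xi_0=\frac12\ln S^b$ and at $\xi_0+\gamma$. The value at $\xi_0+\xi$ is $[B\sinh(\gamma-\xi)+A\sinh\xi]/\sinh\gamma$, and a move shifts $\xi_0$ by $\pm\Delta/2$. Put

$$\rho_\pm=\frac{\cosh\big((\gamma\pm\Delta)/2\big)}{\cosh(\gamma/2)},\qquad\beta=\frac{\sinh(\Delta/2)}{\sinh\gamma},\qquad L_\pm=\rho_\pm/\beta .$$

The two moves then act as

$$\widetilde M_\pm(B,A)=(\rho_\mp B,\;\rho_\pm A)\pm\beta\,(A-B)\,(1,1).$$

Write $M^L_c$ for the map (3) with spread $L$. For $v\ge0$ and both signs $c$, we have coordinatewise

$$\rho_-M^{L_-}_cv\le\widetilde M_cv\le\rho_+M^{L_+}_cv .$$

A speculator in any one of these three systems can copy a speculator in a smaller one, by lowering the coordinates to the same point after each move.

The true liquidation value is $\sqrt S\,\min(B,A)$ up to a bounded factor. For stationary signs of mean zero, $E\ln S_n=0$. Hence every limit point $\tilde\lambda$ of the optimal finite-horizon rates with exponential prices satisfies

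$$\lambda(L_-)+\ln\rho_-\le\tilde\lambda\le\lambda(L_+)+\ln\rho_+ ,$$

where $\lambda(L)$ is the rate of section **2** for the same signs. Here $\ln\rho_\pm=O(\Delta^2+\gamma\Delta)$ and $L_\pm=L\,\big(1+O(\Delta^2+\gamma^2)\big)$, independently of the process.
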